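\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Am}{\mathbf A}
\newcommand{\Bm}{\mathbf B}
\newcommand{\Cm}{\mathbf C}
\newcommand{\Gm}{\mathbf G}
\newcommand{\Id}{\mathbf I}
\newcommand{\Pm}{\mathbf P}
\newcommand{\Qm}{\mathbf Q}
\newcommand{\Sm}{\mathbf S}
\newcommand{\Xm}{\mathbf X}
\newcommand{\Ym}{\mathbf Y}
\newcommand{\Zm}{\mathbf Z}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\sv}{\mathbf s}
\newcommand{\wv}{\mathbf w}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\zv}{\mathbf z}

\begin{document}
\title{A Sharp Welch Bound for Random Activity and\\ the Optimality of Random Semi-Unitary Dictionaries}
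\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random semi-unitary dictionaries are known to outperform i.i.d.\ dictionaries in multi-source random access. We ask whether any dictionary can do better. We show that each codeword occupies an explicit number of signal dimensions, determined by its activity probability, its energy and its channel estimation error, and that these numbers add up to at most the block length. This holds at every finite size, for all dictionaries and all receivers. Random semi-unitary dictionaries meet the bound asymptotically. We thus obtain the exact region of estimation errors for arbitrarily asymmetric sources when the activity is known, and also when it is unknown and the number of antennas grows. The bound proves the asymptotic conjecture of Haikin, Zamir and Gavish that no frame beats the MANOVA law in noise amplification or in capacity, and extends it to every operator convex criterion. It also gives the exact noise sensitivity of Bernoulli--Gaussian compressed sensing with the best sensing matrix.
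\end{abstract}

\section{Introduction}
Let $U$ sources share $L$ signal dimensions. Source $u$ has a dictionary $\Sm_u\in\CC^{L\times N_u}$, and a receiver with $F$ antennas sees
\begin{equation}\label{model}
\Ym=\sum_{u=1}^U\Sm_u\Xm_u+\mathbf N .
\end{equation}
Each column of $\Sm_u$ is a codeword, which is active with probability $\lambda_u$. The corresponding row of $\Xm_u\in\CC^{N_u\times F}$ is a Rayleigh channel vector if the codeword is active, and is zero otherwise. The dictionaries must be chosen before the active set is drawn.

\c{C}akmak and Caire \cite{CC} studied \eqref{model} with the random semi-unitary dictionaries
\begin{equation}\label{haar}
\Sm_u=\sqrt{N_u/L}\;[\,\Id_L\ \ \mathbf 0\,]\,\mathbf O_u,\qquad N_u\ge L,
\end{equation}
where the $\mathbf O_u$ are independent Haar unitary matrices. They analyzed an approximate message passing (AMP) receiver and computed the genie-aided channel estimation error. They also found that \eqref{haar} can be much better than the i.i.d.\ dictionaries of \cite{CGOC}. This raises the design question: \emph{what is the best performance over all dictionaries and all receivers?}

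We answer it for channel estimation. Suppose codeword $n$ has activity probability $\lambda_n$, received signal-to-noise ratio (SNR) $\rho_n$ and normalized mean-square error $m_n\le1$. Our main result is the inequality
\begin{equation}\label{headline}
\sum_n\frac{\lambda_n(1-m_n)}{1-\dfrac{(1-m_n)(1-\lambda_n+\lambda_nm_n)}{\rho_nm_n}}\;\le\;L .
\end{equation}
It has no error term and makes no assumption on the dictionaries. The ensemble \eqref{haar} attains equality to first order in $L$. In a cell-free network it does so at all radio units at once. Placing such dictionaries in orthogonal subspaces attains every other point allowed by \eqref{headline} and the single-user bounds.

With one source, the design question becomes a basic problem of frame theory: which frame has the best random subframes? Haikin, Zamir and Gavish conjectured that the MANOVA spectrum, which \eqref{haar} shares with equiangular tight frames, is asymptotically the best possible for noise amplification and for capacity \cite{HZ,HZG17,HGMZ}. We deduce this from \eqref{headline}.

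\subsubsection*{Related Works}
Without random activity, optimal signature design is classical. Welch's bound \cite{Welch} identifies tight frames as optimal for the sum capacity \cite{RM}, and \cite{VAT} characterizes the feasible signal-to-interference ratios through effective bandwidths. With random activity or fading, exact results are available for given ensembles: i.i.d.\ signatures \cite{TH,SV,CGOC}, Haar-type dictionaries \cite{CC,CYFCL}, and, by the replica method, the models of \cite{TCVS,VKC}. These results give no bound for other dictionaries.

Frames that are optimal for one or two erasures were found in \cite{GKK,HP}. For a constant fraction of erasures, the subframe spectrum converges to the MANOVA law for random Fourier frames and for equiangular tight frames \cite{Farrell,MMP,Kunisky}. The closest converse that we know is the erasure Welch bound \cite{HZG18}, which shows that no unit-norm frame has smaller subframe moments of order $2$, $3$ or $4$. These moments do not determine the estimation error or the capacity at a fixed SNR. Wu and Verd\'u \cite{WV} formulated the noise sensitivity of compressed sensing with an optimized matrix and found the sampling rate above which it is finite for sparse signals. We find its value at vanishing noise.

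Our proof of \eqref{headline} builds a supermartingale from the matrix fidelity and uses the monotonicity of the matrix geometric mean. Both are standard objects of matrix analysis \cite{BJL,Bhatia}. Ideas borrowed for the auxiliary results are credited where they are used.

\subsubsection*{Organization}
Section~\ref{sec:main} states the bound, the optimal error region and the optimality of the MANOVA law. Section~\ref{sec:app} treats cell-free networks, unknown activity and the sum capacity. Section~\ref{sec:con} concludes. The proofs are in the appendices.

\subsubsection*{Notations}
We put $[N]\doteq\{1,\dots,N\}$. The $n$th column of $\Sm_u$ is $\sv_{u,n}$, and the $n$th row of $\Xm_u$ is $\xv_{u,n}$. The matrix $\Sm_\Ac$ consists of the columns of $\Sm$ with indices in $\Ac$. The symbols $\succeq$ and $\succ$ refer to the semidefinite order, and $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ are the operator and Frobenius norms. Logarithms are natural.

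\section{The Dimension Bound and Its High-Dimensional Tightness}\label{sec:main}
We begin with the quantity summed in \eqref{headline}.

\begin{definition}\label{def:d}
For $\lambda\in(0,1]$, $\rho>0$ and $\frac1{1+\rho}\le m<1$, the \emph{effective dimension} is
\begin{equation}\label{ddef}
d_\lambda(m,\rho)\doteq\lambda(1-m)\left(1-\frac{(1-m)(1-\lambda+\lambda m)}{\rho m}\right)^{-1}.
\end{equation}
We set $d_\lambda(m,\rho)=0$ for $m\ge1$ and $\rho\ge0$.
\end{definition}

As $m$ runs from $1/(1+\rho)$ to $1$, the effective dimension decreases strictly and continuously from $1$ to $0$. It is nonincreasing in $\rho$. It is also jointly convex in $(m,\rho)$ on $\{1/(1+\rho)\le m\le1\}$, by \eqref{dual} below.

\begin{assumption}\label{as1}
In \eqref{model}, $\xv_{u,n}=a_{u,n}\mathbf h_{u,n}$, where $a_{u,n}$ is Bernoulli with mean $\lambda_u\in(0,1]$ and $\mathbf h_{u,n}\sim\mathcal{CN}(\mathbf 0,g_u\Id_F)$ with $g_u>0$. The entries of $\mathbf N$ are $\mathcal{CN}(0,\sigma^2)$ with $\sigma>0$. All these variables are independent of each other and of the dictionaries. The receiver knows the dictionaries.
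\end{assumption}

A receiver is \emph{genie-aided} if it also knows all $a_{u,n}$. For an estimate $\widehat\xv_{u,n}$ we write
\[
\rho_{u,n}\doteq\frac{g_u\|\sv_{u,n}\|^2}{\sigma^2},\qquad
m_{u,n}\doteq\frac{\E\|\xv_{u,n}-\widehat\xv_{u,n}\|^2}{\E\|\xv_{u,n}\|^2}.
\]

\begin{theorem}\label{thm1}
Let Assumption~\ref{as1} hold, with arbitrary $L$, $U$, $F$, $N_u$ and arbitrary deterministic dictionaries. For every receiver, genie-aided or not, we have $m_{u,n}\ge1/(1+\rho_{u,n})$ and
\begin{equation}\label{main}
\sum_{u\in[U]}\sum_{n\in[N_u]}d_{\lambda_u}(m_{u,n},\rho_{u,n})\le L .
\end{equation}
\textbf{Proof:} See Appendix~\ref{app1}.
\end{theorem}

Taking $N_u=1$ gives every codeword its own activity probability and gain. Two classical bounds are limiting cases with all $\lambda_u=1$. For unit-norm columns, equal gains and $\sigma\to\infty$, \eqref{main} becomes $\sum_n(\sum_j|\sv_n^\dagger\sv_j|^2)^{-1}\le L$, which implies Welch's bound. Replacing the SNRs by infinity gives the effective bandwidth condition $\sum_n(1-m_n)\le L$ of \cite{VAT}.

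\subsection{The Optimal Error Region}
\begin{assumption}\label{as2}
The dictionaries may be random and satisfy $\|\Sm_u\|_{\rm F}^2\le N_u$. In limits $L\to\infty$, we let $N_u/L\to\alpha_u\in(0,\infty)$ and keep all other parameters fixed.
\end{assumption}

Let $\rho_u\doteq g_u/\sigma^2$ and $m_u\doteq N_u^{-1}\sum_nm_{u,n}$, where the errors are now also averaged over the dictionaries. We call $(\bar m_u)\in(0,1]^U$ \emph{achievable} if some dictionaries and genie-aided receivers give $\limsup_Lm_u\le\bar m_u$ for all $u$. The genie is removed in Section~\ref{sec:unknown}.

\begin{theorem}\label{thm2}
Let Assumptions~\ref{as1} and~\ref{as2} hold.
\begin{itemize}
\item[(i)] For every $L$, all dictionaries and all receivers, $m_u\ge1/(1+\rho_u)$ and $\sum_uN_ud_{\lambda_u}(m_u,\rho_u)\le L$.
\item[(ii)] For the dictionaries \eqref{haar} and the best genie-aided receiver, $m_u\to m_u^\star$. Here $(m_u^\star)\in(0,1)^U$ and $q$ are the unique solution of
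\begin{equation}\label{fpm}
\frac{(1-m_u^\star)(1-\lambda_u+\lambda_um_u^\star)}{\rho_um_u^\star}=q=1-\sum_{u'}\alpha_{u'}\lambda_{u'}(1-m_{u'}^\star),\qquad u\in[U].
\end{equation}
These errors satisfy $\sum_u\alpha_ud_{\lambda_u}(m_u^\star,\rho_u)=1$.
\item[(iii)] A vector $(\bar m_u)$ is achievable if and only if
\begin{equation}\label{region}
\bar m_u\ge\frac1{1+\rho_u}\quad\forall u\in[U]\qquad\text{and}\qquad\sum_u\alpha_ud_{\lambda_u}(\bar m_u,\rho_u)\le1 .
\end{equation}
\end{itemize}
\textbf{Proof:} See Appendix~\ref{app2}.
\end{theorem}

The limit \eqref{fpm} is the genie-aided formula of \cite{CC} in different variables. What is new in (ii) is that it lies on the boundary of the region over all dictionaries.

Semi-unitarity alone does not suffice for optimality. Take one source with $\alpha=2$, $\lambda=1/2$ and $\rho=1$. Two copies of an orthonormal basis give the error $7/12$, whereas $m^\star=1/\sqrt3$.

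\subsection{The Conjecture on the Optimality of the MANOVA Law}
Let $U=1$, let $\Ac$ be the active set and put $\Gm\doteq\Sm_\Ac\Sm_\Ac^\dagger$. For $\alpha\ge1$, let $\mu_{\alpha,\lambda}$ be the limit of the mean spectral distribution of $\Gm$ under \eqref{haar}. This is Wachter's MANOVA law, scaled to $[0,\alpha]$ and including its atoms. Its mean is $\alpha\lambda$.

\begin{theorem}\label{thm3}
Let $\Sm$ be any real or complex $L\times N$ matrix with $N\ge L$ and $\|\Sm\|_{\rm F}^2=N$. Let $\Ac$ contain each index independently with probability $\lambda\in(0,1]$.
\begin{itemize}
\item[(i)] For every continuous operator convex function $f$ on $[0,\infty)$,
\begin{equation}\label{opconvex}
\frac1L\,\E\tr f(\Gm)\ge\int f\,{\rm d}\mu_{N/L,\lambda}.
\end{equation}
\item[(ii)] Take any sequence of such matrices with $L\to\infty$ and $N/L\to\alpha$. For every $\epsilon>0$, with probability tending to one,
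\begin{align}
\frac1{|\Ac|}\tr(\Sm_\Ac^\dagger\Sm_\Ac)^{-1}&\ge\frac{1-\lambda}{1-\alpha\lambda}-\epsilon&&\text{if }\alpha\lambda<1,\label{under}\\
\frac1L\tr(\Sm_\Ac\Sm_\Ac^\dagger)^{-1}&\ge\frac{\alpha-1}{\alpha(\alpha\lambda-1)}-\epsilon&&\text{if }\alpha\lambda>1,\label{over}
\end{align}
where a singular matrix gives $+\infty$. The same holds for a uniformly drawn set $\Ac$ of size $\lambda N+o(N)$.
\end{itemize}
\textbf{Proof:} See Appendix~\ref{app2}.
\end{theorem}

The choice $f(t)=-\log(1+\rho t)$ shows that no frame has a larger capacity than the MANOVA value, at any SNR. The constants in \eqref{under} and \eqref{over} are the MANOVA noise amplifications for analog channel coding and analog source coding. Together these statements prove the asymptotic conjecture of \cite{HZ,HZG17,HGMZ} for both criteria. Other admissible functions are $t\log t$, $-t^r$ for $0<r\le1$, and $t^r$ for $1\le r\le2$.

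\section{Application to Channel Estimation and Spreading in Wireless Networks}\label{sec:app}

\subsection{Cell-Free Networks}
In the network of \cite{CC}, the sources are locations and there are $B$ radio units (RUs) with $M$ antennas each. The channel vectors have covariance ${\rm diag}(g_{u1},\dots,g_{uB})\otimes\Id_M$. Let $m_{ub}$ be the normalized error for the channels from location $u$ to RU $b$, omitting pairs with $g_{ub}=0$. Let $m_{ub}^\star$ solve \eqref{fpm} with $\rho_u=g_{ub}/\sigma^2$.

\begin{corollary}\label{cor1}
Let Assumption~\ref{as2} hold with $N_u\ge L$. With a genie-aided receiver, the dictionaries \eqref{haar} give $m_{ub}\to m_{ub}^\star$ for all $(u,b)$. Conversely, fix $b$. If any dictionaries and any joint receiver give $\limsup_Lm_{ub}\le m_{ub}^\star$ for all $u$, then $m_{ub}\to m_{ub}^\star$ for all $u$.
\end{corollary}
\begin{proof}
Given the activity and the dictionaries, the channels and observations of different RUs are independent. Hence Theorem~\ref{thm2} applies to each RU. Combine (i) and (ii) with the strict monotonicity of $d_\lambda$.
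\end{proof}

So for any geometry, no design can improve on \eqref{haar} for one location at an RU without harming another location at the same RU.

\subsection{Unknown Activity}\label{sec:unknown}
The converse bounds above hold without the genie. The next theorem gives two limits in which the genie is not needed for achievability either. Part (i) rests on the observation of \cite{LY} that activity detection becomes perfect with many antennas.

\begin{theorem}\label{thm4}
Let Assumptions~\ref{as1} and~\ref{as2} hold with the dictionaries \eqref{haar}, and let the activity be unknown.
\begin{itemize}
\item[(i)] A polynomial-time receiver gives $\limsup_Lm_u\le m_u^\star+C/\sqrt F$ for all $u$, where $C$ does not depend on $F$.
\item[(ii)] If $U=1$ and $\alpha\lambda<1$, then for every $F\ge1$ the best receiver satisfies
\[
\lim_{\sigma\to0}\limsup_{L\to\infty}\rho\,m=\frac{1-\lambda}{1-\alpha\lambda}.
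\]
\end{itemize}
\textbf{Proof:} See Appendix~\ref{app3}.
\end{theorem}

Every point of \eqref{region} is attained by dictionaries \eqref{haar} in orthogonal subspaces. Hence \eqref{region} is also the exact region for unknown activity when $F\to\infty$ after $L\to\infty$. Likewise, the errors $m_{ub}^\star$ are attained as $M\to\infty$. Part (ii) solves the design problem at high SNR for any number of antennas.

\begin{corollary}\label{cor2}
Let $\alpha_u\ge1$, $k_u\doteq\alpha_u\lambda_u$ and $k\doteq\sum_uk_u<1$. Let $D$ be the infimum of $\sum_u\E\|\Xm_u-\widehat\Xm_u\|_{\rm F}^2$ over all dictionaries in Assumption~\ref{as2} and all receivers that do not know the activity. Then
\begin{equation}\label{sens}
\lim_{\sigma\to0}\limsup_{L\to\infty}\frac D{\sigma^2LF}
=\sum_uk_u(1-\lambda_u)+\frac1{1-k}\Big(\sum_uk_u\sqrt{1-\lambda_u}\Big)^2,
\end{equation}
and the same holds with $\liminf$ in place of $\limsup$.\\
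\textbf{Proof:} See Appendix~\ref{app3}.
\end{corollary}

For $U=F=1$, \eqref{sens} equals $k(1-\lambda)/(1-k)$. This is the noise sensitivity of complex Bernoulli--Gaussian compressed sensing with the best matrix. For several sources, \eqref{fpm} shows that the fully overlapping dictionaries \eqref{haar} give the genie-aided value $\sum_uk_u(1-\lambda_u)/(1-k)$. By the Cauchy--Schwarz inequality this exceeds \eqref{sens} unless all $\lambda_u$ agree. Thus \eqref{haar} is always Pareto optimal, but the total error is lowered by separating sources of different activity.

\subsection{Sum Capacity with Arbitrary Fading}
Now let the columns be spreading sequences. The received powers $w_{u,n}\sim w_u$ are independent, nonnegative, of finite mean and known to the receiver. They model both activity and fading. With unit noise, the ergodic sum capacity per dimension is
\[
C_L\doteq\frac1L\,\E\log\det\Big(\Id+\sum_{u,n}w_{u,n}\sv_{u,n}\sv_{u,n}^\dagger\Big).
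\]
Put $\eta_u(\gamma)\doteq\E[(1+\gamma w_u)^{-1}]$ and consider the equations
\begin{equation}\label{fp}
\gamma_u\eta_u(\gamma_u)=q=1-\sum_{u'}\alpha_{u'}\big(1-\eta_{u'}(\gamma_{u'})\big),\qquad\gamma_u\ge0,\quad u\in[U].
\end{equation}

\begin{theorem}\label{thm5}
If all $\alpha_u\ge1$, then \eqref{fp} has a unique solution, and $q>0$. For every $L$ and all dictionaries with $N_u=\alpha_uL$ and $\|\Sm_u\|_{\rm F}^2\le N_u$,
\begin{equation}\label{cap}
C_L\le C^\star\doteq\sum_u\alpha_u\Big(\E\log(1+\gamma_uw_u)+\log\eta_u(\gamma_u)\Big)-\log q .
\end{equation}
For the dictionaries \eqref{haar}, $C_L\to C^\star$ as $L\to\infty$.\\
\textbf{Proof:} See Appendix~\ref{app2}.
\end{theorem}

The ensemble \eqref{haar} does not depend on the laws of the $w_u$. It therefore maximizes the asymptotic sum capacity for all fading laws and all subsets of the sources at once.

\section{Conclusion and Outlook}\label{sec:con}
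We have proved a finite-sample bound on the channel estimation errors of arbitrary dictionaries under random activity, and we have shown that random semi-unitary dictionaries make it tight. This gives the optimal multi-source error region and the optimality of the MANOVA law.

Several questions remain. With unknown activity, a fixed number of antennas and a fixed SNR, our bound is valid but in general not attained, and we do not know the optimal dictionary. For several RUs we have an outer bound and a point on its boundary, but not the whole region. Finally, \eqref{opconvex} does not cover the higher moments or the extreme eigenvalues of $\Gm$. Nor does it decide whether an equiangular tight frame is exactly optimal at its own finite size.

\appendices
\section{The Proof of Theorem~\ref{thm1}}\label{app1}
The proof has three steps. We first put \eqref{main} in a dual form. We then prove an inequality for the fidelity that handles one activity variable. Finally, we reveal the activity variables one at a time and apply that inequality at each step.

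\subsection{The Dual Form}
Index all columns by $n\in[N]$ and absorb the factor $\sqrt{g_u}/\sigma$ into them, so that $\rho_n=\|\sv_n\|^2$. Define
\[
\Qm\doteq\Big(\Id+\sum_ja_j\sv_j\sv_j^\dagger\Big)^{-1},\qquad
\omega_n\doteq\sv_n^\dagger\Big(\Id+\sum_{j\ne n}a_j\sv_j\sv_j^\dagger\Big)^{-1}\sv_n,\qquad
\beta_n\doteq\E[a_n\sv_n^\dagger\Qm\sv_n],
\]
and $\bar\Qm\doteq\E\Qm$. The variable $\omega_n\le\rho_n$ is independent of $a_n$, and $\sv_n^\dagger\Qm\sv_n=\omega_n/(1+a_n\omega_n)$. Given the activity, the model is Gaussian. Hence the smallest possible errors are
\begin{equation}\label{genie}
m_n=\E\frac1{1+\omega_n}=1-\frac{\beta_n}{\lambda_n}\ge\frac1{1+\rho_n}.
\end{equation}
Since $d_\lambda$ is nonincreasing in $m$, it suffices to prove \eqref{main} for these values. Zero columns contribute nothing, and we delete them. We may also assume that the columns span $\CC^L$, since restricting to their span lowers $L$ and leaves \eqref{genie} unchanged. Taking the trace of $\Qm\Qm^{-1}=\Id$ gives
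\begin{equation}\label{trace}
\tr\bar\Qm=L-\sum_n\beta_n .
\end{equation}

For $0\le\beta<\lambda$, let
\[
v_\lambda(\beta)\doteq\frac{\lambda-\beta}{1-\beta},\qquad
\varphi_\lambda(\beta)\doteq\frac\beta{\sqrt{v_\lambda(\beta)}},\qquad
\psi_\lambda(\beta)\doteq\frac\beta{v_\lambda(\beta)}.
\]
For $i=1,2$, the $i$th derivative of $-\log v_\lambda$ is $(\lambda-\beta)^{-i}-(1-\beta)^{-i}\ge0$. So $v_\lambda^{-1/2}$ and $v_\lambda^{-1}$ are positive, nondecreasing and convex. It follows that $\varphi_\lambda$ and $\psi_\lambda$ are convex.

With $\beta=\lambda(1-m)$ we have $\psi_\lambda(\beta)=(1-m)(1-\lambda+\lambda m)/m$, which is less than $\rho$ on the domain of \eqref{ddef}. Since $\varphi_\lambda(\beta)^2=\beta\psi_\lambda(\beta)$,
\begin{equation}\label{dual}
d_\lambda(m,\rho)=\beta+\frac{\varphi_\lambda(\beta)^2}{\rho-\psi_\lambda(\beta)}
=\beta+\sup_{c>0}\Big\{2c\,\varphi_\lambda(\beta)+c^2\psi_\lambda(\beta)-c^2\rho\Big\}.
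\end{equation}
The last expression is also valid at $m=1$. It shows that $d_\lambda$ is jointly convex.

Fix numbers $c_n>0$ and put $\Bm\doteq\sum_nc_n^2\sv_n\sv_n^\dagger\succ0$. By \eqref{trace} and \eqref{dual}, the theorem follows once we show
\begin{equation}\label{goal}
\sum_n\Big(2c_n\varphi_{\lambda_n}(\beta_n)+c_n^2\psi_{\lambda_n}(\beta_n)\Big)\le\tr\bar\Qm+\tr\Bm .
\end{equation}
The terms with $\psi$ are easy to bound. Averaging over $a_n$ and using Jensen's inequality,
\[
\sv_n^\dagger\bar\Qm\sv_n=\E\Big[(1-\lambda_n)\omega_n+\frac{\lambda_n\omega_n}{1+\omega_n}\Big]
=\E\,\psi_{\lambda_n}\Big(\frac{\lambda_n\omega_n}{1+\omega_n}\Big)\ge\psi_{\lambda_n}(\beta_n).
\]
Thus $\sum_nc_n^2\psi_{\lambda_n}(\beta_n)\le\tr(\bar\Qm\Bm)$, and it remains to prove
\begin{equation}\label{goal2}
2\sum_nc_n\varphi_{\lambda_n}(\beta_n)\le\tr\bar\Qm+\tr\Bm-\tr(\bar\Qm\Bm).
\end{equation}

\subsection{The One-Step Inequality}
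The fidelity of two positive definite matrices is
\[
\Phi(\Zm,\Cm)\doteq\tr\big[(\Zm^{1/2}\Cm\Zm^{1/2})^{1/2}\big].
\]
The facts that we need about $\Phi$ and the geometric mean $\#$ are collected in Lemma~\ref{lem:fid}.

\begin{lemma}\label{lem:step}
Let $\Qm_0,\Qm_1,\Cm\succ0$ and $\sv\in\CC^L$ satisfy
\begin{equation}\label{order}
\Qm_1^{-1}\succeq\Qm_0^{-1}+\sv\sv^\dagger .
\end{equation}
Let $\lambda\in(0,1]$, $t\ge0$ and $v\doteq v_\lambda(\lambda\sv^\dagger\Qm_1\sv)$. Then
\begin{equation}\label{step}
\Phi\big((1-\lambda)\Qm_0+\lambda\Qm_1,\ \Cm+t^2v\,\sv\sv^\dagger\big)\ge(1-\lambda)\Phi(\Qm_0,\Cm)+\lambda\Phi(\Qm_1,\Cm+t^2\sv\sv^\dagger).
\end{equation}
\end{lemma}

The joint concavity of $\Phi$ would give \eqref{step} only with $\lambda$ in place of $v\le\lambda$. The improvement from $\lambda$ to $v$ is what makes Theorem~\ref{thm1} sharp.

\begin{proof}
Put $\Sig\doteq\Qm_1^{-1}-\sv\sv^\dagger$. By \eqref{order} we have $\Sig\succ0$ and $\Qm_0\succeq\Sig^{-1}\succeq\Qm_1$. In particular $\sv^\dagger\Qm_1\sv<1$, so $v$ is well defined.

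We first reduce to $\Qm_0=\Sig^{-1}$. Keep $\Qm_1$, and hence $v$, fixed. Let $\Delta(\Zm)$ be the left side of \eqref{step} minus the right side, with $\Zm$ in place of $\Qm_0$. By Lemma~\ref{lem:fid},
\[
\nabla\Delta(\Zm)=\frac{1-\lambda}2\Big[\big((1-\lambda)\Zm+\lambda\Qm_1\big)^{-1}\#\big(\Cm+t^2v\,\sv\sv^\dagger\big)-\Zm^{-1}\#\Cm\Big].
\]
If $\Zm\succeq\Qm_1$, each argument of the first mean dominates the corresponding argument of the second. Then $\nabla\Delta(\Zm)\succeq0$ by monotonicity. Integrating along the segment from $\Sig^{-1}$ to $\Qm_0$ gives $\Delta(\Qm_0)\ge\Delta(\Sig^{-1})$.

Now let $\Qm_0=\Sig^{-1}$ and $\omega\doteq\sv^\dagger\Sig^{-1}\sv$. For $a\ge0$ put $\theta(a)\doteq a/(1+a\omega)$ and
\[
\Zm(a)\doteq(\Sig+a\sv\sv^\dagger)^{-1}=\Sig^{-1}-\theta(a)\Sig^{-1}\sv\sv^\dagger\Sig^{-1},\qquad
\Cm(a)\doteq\Cm+t^2a\,\sv\sv^\dagger .
\]
From $\sv^\dagger\Qm_1\sv=\omega/(1+\omega)$ we get $v=\lambda/(1+(1-\lambda)\omega)$, and therefore
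\begin{equation}\label{theta}
\theta(v)=\frac\lambda{1+\omega}=(1-\lambda)\theta(0)+\lambda\theta(1).
\end{equation}
Hence $(1-\lambda)\Qm_0+\lambda\Qm_1=\Zm(v)$. For $z>0$ consider the positive function
\[
p_z(a)\doteq\det\big(\Id+z^{-1}\Zm(a)\Cm(a)\big)
=\frac{\det\big(\Sig+z^{-1}\Cm+a(1+t^2/z)\sv\sv^\dagger\big)}{(1+a\omega)\det\Sig}.
\]
The numerator is affine in $a$, and $1/(1+a\omega)=1-\omega\theta(a)$. So $p_z(a)$ is an affine function of $\theta(a)$. By \eqref{theta} and the concavity of the logarithm,
\[
\log p_z(v)\ge(1-\lambda)\log p_z(0)+\lambda\log p_z(1).
\]
Apply the identity $\sqrt y=\frac1{2\pi}\int_0^\infty\log(1+y/z)\,z^{-1/2}{\rm d}z$ to the eigenvalues of $\Zm(a)\Cm(a)$. It gives
\[
\Phi(\Zm(a),\Cm(a))=\frac1{2\pi}\int_0^\infty\log p_z(a)\,z^{-1/2}{\rm d}z .
\]
Integrating the preceding inequality now proves \eqref{step}.
\end{proof}

\subsection{The Supermartingale}
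Let $\mathcal F_n$ be generated by $a_1,\dots,a_n$. Define the $\mathcal F_{n-1}$-measurable variables
\[
\xi_n\doteq\E[a_n\sv_n^\dagger\Qm\sv_n\mid\mathcal F_{n-1}]\in(0,\lambda_n),\qquad
t_n\doteq\frac{c_n}{\sqrt{v_{\lambda_n}(\xi_n)}}.
\]
For $0\le n\le N$, define the $\mathcal F_n$-measurable matrices
\[
\Qm^{(n)}\doteq\E[\Qm\mid\mathcal F_n],\qquad
\Cm^{(n)}\doteq\Bm^2+\sum_{j\le n}t_j^2a_j\sv_j\sv_j^\dagger+\sum_{j>n}c_j^2\sv_j\sv_j^\dagger .
\]
We claim that $\Phi_n\doteq\Phi(\Qm^{(n)},\Cm^{(n)})$ is a supermartingale.

\subsubsection{The step from $n-1$ to $n$}
Fix $a_1,\dots,a_{n-1}$. For $i\in\{0,1\}$, let $\Qm_i$ be the average of $\Qm$ over $a_{n+1},\dots,a_N$ with $a_n$ set to $i$. Switching $a_n$ from $0$ to $1$ acts on $\Qm$ by the map
\[
\Zm\mapsto(\Zm^{-1}+\sv_n\sv_n^\dagger)^{-1}=\Zm-\frac{\Zm\sv_n\sv_n^\dagger\Zm}{1+\sv_n^\dagger\Zm\sv_n}.
\]
This map is concave in the semidefinite order, because $|\yv^\dagger\Zm\sv_n|^2/(1+\sv_n^\dagger\Zm\sv_n)$ is convex in $\Zm\succ0$ for each $\yv$. Jensen's inequality gives $\Qm_1\preceq(\Qm_0^{-1}+\sv_n\sv_n^\dagger)^{-1}$, which is \eqref{order}. Moreover $\xi_n=\lambda_n\sv_n^\dagger\Qm_1\sv_n$.

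Apply Lemma~\ref{lem:step} with $t=t_n$ and $\Cm=\Cm^{(n-1)}-c_n^2\sv_n\sv_n^\dagger\succeq\Bm^2$. Since $t_n^2v=c_n^2$, inequality \eqref{step} reads $\Phi_{n-1}\ge\E[\Phi_n\mid\mathcal F_{n-1}]$.

\subsubsection{The initial value}
We have $\Phi_0=\Phi(\bar\Qm,\Bm^2+\Bm)$. Choosing $\Xm=\Id+\Bm$ in \eqref{var} gives
\begin{equation}\label{start}
2\Phi_0\le\tr\bar\Qm+\tr(\bar\Qm\Bm)+\tr\Bm .
\end{equation}

\subsubsection{The final value}
Let the pairs $(\zv_j,\tau_j)$ run over an orthonormal eigenbasis of $\Bm$ with its eigenvalues, and over the pairs $(a_n\sv_n,t_n)$. Then $\sum_j\zv_j\zv_j^\dagger=\Qm^{-1}$ and $\sum_j\tau_j^2\zv_j\zv_j^\dagger=\Cm^{(N)}$. For every $\Xm\succ0$,
\[
\tr(\Xm\Qm)+\tr(\Xm^{-1}\Cm^{(N)})
=\sum_j\Big(\|\Xm^{1/2}\Qm\zv_j\|^2+\tau_j^2\|\Xm^{-1/2}\zv_j\|^2\Big)\ge2\sum_j\tau_j\,\zv_j^\dagger\Qm\zv_j .
\]
By \eqref{var}, $\Phi_N\ge\tr(\Qm\Bm)+\sum_nt_na_n\sv_n^\dagger\Qm\sv_n$. Since $t_n$ is $\mathcal F_{n-1}$-measurable, the $n$th summand has mean $\E[t_n\xi_n]=c_n\E\varphi_{\lambda_n}(\xi_n)$. As $\E\xi_n=\beta_n$, convexity gives
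\begin{equation}\label{end}
\E\Phi_N\ge\tr(\bar\Qm\Bm)+\sum_nc_n\varphi_{\lambda_n}(\beta_n).
\end{equation}
Combining \eqref{start}, \eqref{end} and $\Phi_0\ge\E\Phi_N$ yields \eqref{goal2}. This proves Theorem~\ref{thm1}.

\section{The Proofs of Theorems~\ref{thm2}, \ref{thm3} and~\ref{thm5}}\label{app2}
\subsection{The Semi-Unitary Ensemble}
The following limit is of a standard type in free probability. We include a direct proof. For weights $w_j\ge0$, put
\[
\Qm\doteq\Big(\Id+\sum_jw_j\sv_j\sv_j^\dagger\Big)^{-1},\qquad\omega_n\doteq\sv_n^\dagger\Qm_{\setminus n}\sv_n,
\]
where $\Qm_{\setminus n}$ is $\Qm$ with $w_n$ set to zero. Here the columns are not rescaled.

\begin{lemma}\label{lem:haar}
Let the dictionaries be \eqref{haar} with $N_u/L\to\alpha_u$. Let the weights $w_{u,n}\sim w_u$ be bounded, and independent of each other and of the dictionaries. Then \eqref{fp} has a unique solution, with $q>0$ and $\gamma_u\le1$. Moreover, $\omega_{u,n}\to\gamma_u$ in mean square and $L^{-1}\E\tr\Qm\to q$.
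\end{lemma}
\begin{proof}
Fix the weights. The dictionaries have bounded operator norm. Hence $\sv_n^\dagger\Qm_{\setminus n}\sv_j$ is a Lipschitz function of $(\mathbf O_u)$, with a constant that is uniform in $L$, $n$, $j$ and the weights. By Lemma~\ref{lem:conc} its variance is $O(1/L)$. For $j\ne n$ its mean is zero, because changing the sign of $\sv_n$ preserves the law of the dictionaries. Thus
\[
\frac\partial{\partial w_j}\E[\omega_n\mid w]=-\E\big[|\sv_n^\dagger\Qm_{\setminus n}\sv_j|^2\mid w\big]=O(1/L).
\]
The Efron--Stein inequality now gives ${\rm Var}(\E[\omega_n\mid w])=O(1/L)$. Therefore ${\rm Var}(\omega_n)=O(1/L)$.

Let $q_L\doteq L^{-1}\E\tr\Qm$. We use $\Sm_u\Sm_u^\dagger=(N_u/L)\Id$, the trace of $\Qm\Qm^{-1}=\Id$, and the exchangeability of the columns of each source. Since $\sv_n^\dagger\Qm\sv_n=\omega_n/(1+w_n\omega_n)$, they give
\[
q_L=\E[\omega_{u,1}\eta_u(\omega_{u,1})],\qquad
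1-q_L=\sum_u\frac{N_u}L\,\E[1-\eta_u(\omega_{u,1})].
\]
The $\omega_{u,1}$ are bounded, and $\E\omega_{u,1}\le1$. So every limit point of $((\E\omega_{u,1})_u,q_L)$ solves \eqref{fp} and has $\gamma_u\le1$.

The function $\gamma\eta_u(\gamma)$ is strictly increasing, and $\eta_u$ is nonincreasing. If two solutions had $q<q'$, the first equality in \eqref{fp} would give $\gamma_u<\gamma_u'$ for all $u$, and the second would give $q\ge q'$. So the solution is unique; this argument does not need bounded weights. Finally, $q=0$ would force all $\gamma_u=0$ and hence $q=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
For (i), condition on the dictionaries and apply Theorem~\ref{thm1} to the errors \eqref{genie}. Then average over the columns of each source and over the dictionaries. The claim follows from the convexity and monotonicity of $d_\lambda$ and of $1/(1+\rho)$.

For (ii), apply Lemma~\ref{lem:haar} with $w_{u,n}=\rho_ua_{u,n}$. By \eqref{genie}, $m_u\to m_u^\star\doteq1/(1+\rho_u\gamma_u)$. We have $\eta_u(\gamma_u)=1-\lambda_u+\lambda_um_u^\star$, so \eqref{fp} is equivalent to \eqref{fpm}. Then $d_{\lambda_u}(m_u^\star,\rho_u)=\lambda_u(1-m_u^\star)/(1-q)$. Multiplying by $\alpha_u$ and summing gives $1$.

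In (iii), necessity follows from (i). For sufficiency, put $d_u\doteq d_{\lambda_u}(\bar m_u,\rho_u)\le1$. Sources with $d_u=0$ stay silent. Give the others mutually orthogonal subspaces of dimensions $L_u=\min(N_u,\lfloor L\alpha_ud_u\rfloor)$, and use \eqref{haar} in each subspace. Then $N_u/L_u\to1/d_u$. By (ii) for a single source, the error of source $u$ tends to a value $m$ with $d_{\lambda_u}(m,\rho_u)=d_u$. By strict monotonicity, $m=\bar m_u$.

\subsection{Proof of Theorem~\ref{thm3}}
Fix $z>0$ and take $\rho=1/z$ and $\alpha=N/L$. Let $m$ be the best genie-aided error of $\Sm$. Theorem~\ref{thm2} gives $d_\lambda(m,\rho)\le1/\alpha=d_\lambda(m^\star,\rho)$, so $m\ge m^\star$. By \eqref{trace} and Lemma~\ref{lem:haar},
\begin{equation}\label{res}
\frac1L\,\E\tr(\Id+\Gm/z)^{-1}=1-\alpha\lambda(1-m)\ge q=\int\frac z{z+t}\,{\rm d}\mu_{\alpha,\lambda}(t).
\end{equation}
So \eqref{opconvex} holds for $f(t)=z/(z+t)$. It holds with equality for affine $f$, since $L^{-1}\E\tr\Gm=\alpha\lambda$. It then holds for $t^2$, which is the locally uniform limit of $z^2\big(z/(z+t)-1+t/z\big)$ as $z\to\infty$. Lemma~\ref{lem:opc} gives (i).

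For (ii), put $T\doteq\tr(\Id+\rho\Gm)^{-1}$. Adding an index to $\Ac$ or removing one changes $T$ by at most $1$. Hence $(T-\E T)/L\to0$ in probability. A uniform set of size $\lambda N+o(N)$ can be coupled to $\Ac$ so that they differ in $o(N)$ indices with probability tending to one, which changes $T$ by $o(L)$. We have
\[
\tr(\Sm_\Ac^\dagger\Sm_\Ac)^{-1}\ge\rho\,(T+|\Ac|-L),\qquad\tr\Gm^{-1}\ge\rho\,T .
\]
Theorem~\ref{thm2} gives $\liminf_Lm\ge m^\star$. So the left sides of \eqref{under} and \eqref{over} are asymptotically at least $\rho m^\star$ and $\rho q$, respectively.

Now let $\rho\to\infty$ in \eqref{fpm}. If $\alpha\lambda<1$, then $q\ge1-\alpha\lambda>0$. This forces $m^\star\to0$ and
\begin{equation}\label{highsnr}
\rho\,m^\star\to\frac{1-\lambda}{1-\alpha\lambda}.
\end{equation}
If $\alpha\lambda>1$, then $m^\star\ge1-1/(\alpha\lambda)>0$. This forces $q\to0$, $m^\star\to1-1/(\alpha\lambda)$ and $\rho q\to(\alpha-1)/(\alpha(\alpha\lambda-1))$.

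\subsection{Proof of Theorem~\ref{thm5}}
For bounded weights, \eqref{fp} is solved by Lemma~\ref{lem:haar}. In general, truncate the weights at a level that tends to infinity. The functions $\eta_u$ converge uniformly, and the solutions satisfy $\gamma_u\le1$. So the solutions converge to the unique solution of \eqref{fp}, which has $q>0$. The values $C^\star$ also converge, by dominated convergence.

For the upper bound we apply Jensen's inequality after a change of measure, as in Morita's constrained annealing \cite{Morita}. We also use that the determinant is affine in each weight, as in determinantal averaging \cite{DM}. Condition on the dictionaries and put
\[
v_u\doteq\frac{\E[w_u/(1+\gamma_uw_u)]}{\eta_u(\gamma_u)}=\frac{1-\eta_u(\gamma_u)}q .
\]
Averaging over one weight at a time gives
\[
\E\,\frac{\det\big(\Id+\sum_{u,n}w_{u,n}\sv_{u,n}\sv_{u,n}^\dagger\big)}{\prod_{u,n}(1+\gamma_uw_{u,n})}
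=\det\Big(\Id+\sum_uv_u\Sm_u\Sm_u^\dagger\Big)\prod_u\eta_u(\gamma_u)^{N_u}.
\]
By the arithmetic--geometric mean inequality, the last determinant is at most $(1+\sum_u\alpha_uv_u)^L=q^{-L}$. Jensen's inequality for the logarithm gives \eqref{cap}.

For the lower bound on $C_L$ under \eqref{haar}, monotonicity and the truncation above let us assume bounded weights. Multiply all weights by $t\in(0,1]$. After absorbing $t$ into $\gamma_u$, the first equation in \eqref{fp} becomes $\gamma_u\eta_u(\gamma_u)=tq$, and the other formulas are unchanged. The solution is smooth in $t$, since $\gamma\eta_u(\gamma)$ has a positive derivative and $\eta_u$ is nonincreasing. With $\eta_u=\eta_u(\gamma_u)$, we have ${\rm d}\log\gamma_u={\rm d}\log(tq)-{\rm d}\log\eta_u$ and ${\rm d}q=\sum_u\alpha_u{\rm d}\eta_u$. Therefore
\[
{\rm d}C^\star=\sum_u\alpha_u\big((1-\eta_u)\,{\rm d}\log\gamma_u+{\rm d}\log\eta_u\big)-{\rm d}\log q=(1-q)\,{\rm d}\log t .
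\]
On the other hand, ${\rm d}C_L=(1-q_L)\,{\rm d}\log t$, and $(1-q_L)/t$ is uniformly bounded. Both $C^\star$ and $C_L$ vanish as $t\to0$. Lemma~\ref{lem:haar} and dominated convergence give $C_L\to C^\star$.

\section{The Proofs of Theorem~\ref{thm4} and Corollary~\ref{cor2}}\label{app3}
\subsection{Many Antennas}
Rescale as in Appendix~\ref{app1}, so that noise and channels have unit variance, and let $\Sm$ collect all $N$ columns. Then $\|\Sm\|$ is bounded. No constant below depends on $F$ or $L$.

Given $\Sm$ and the activity, $\|\sv_n^\dagger\Ym\|^2/F$ is an average of $F$ independent exponential variables. Their common mean is the bounded quantity $\kappa_n+a_n\|\sv_n\|^4$, where
\[
\kappa_n\doteq\|\sv_n\|^2+\sum_{j\ne n}a_j|\sv_n^\dagger\sv_j|^2 .
\]
The argument of Lemma~\ref{lem:haar}, with $\Id$ in place of $\Qm_{\setminus n}$, shows that $\kappa_n$ and $\|\sv_n\|^2$ have variance $O(1/L)$. For $n$ in source $u$ we have $\E\|\sv_n\|^2=\rho_u$. Set $\widehat a_n=1$ if $\|\sv_n^\dagger\Ym\|^2/F>\E[\kappa_n\mid\Sm]+\rho_u^2/2$, and $\widehat a_n=0$ otherwise. By Chebyshev's inequality,
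\[
\mathbb P(\widehat a_n\ne a_n)\le C(1/F+1/L).
\]

Let $\Am={\rm diag}(a_n)$. The genie-aided conditional mean is $\Am\Sm^\dagger\Qm\Ym$. The receiver outputs $\widehat\Am\Sm^\dagger\widehat\Qm\Ym$, where the hats mean that $\widehat a$ replaces $a$. The resolvent identity gives
\[
\widehat\Am\Sm^\dagger\widehat\Qm-\Am\Sm^\dagger\Qm=(\Id-\widehat\Am\Sm^\dagger\widehat\Qm\Sm)(\widehat\Am-\Am)\Sm^\dagger\Qm .
\]
The first factor has bounded norm, and $\E\|\sv_n^\dagger\Qm\Ym\|^4\le CF^2$. So the mean squared distance between the two estimates is at most
\[
C\sum_n\E\big[\mathbf 1\{\widehat a_n\ne a_n\}\|\sv_n^\dagger\Qm\Ym\|^2\big]\le C'NF\sqrt{1/F+1/L}.
\]
By the orthogonality principle, this distance equals the total excess error. This proves (i).

\subsection{High SNR}
The lower bound in (ii) follows from Theorem~\ref{thm2} and \eqref{highsnr}. For the upper bound we may treat each antenna separately and take $g=1$. So $\yv=\Sm\xv+\zv$ with $\zv\sim\mathcal{CN}(\mathbf 0,\sigma^2\Id)$. Fix $r\in(\lambda,1/\alpha)$ and $\epsilon\in(0,1/6)$ with $\lambda+2\epsilon<r$.

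Let $\widehat\xv$ minimize $\|\yv-\Sm\xv'\|$ over all $\xv'$ with at most $(\lambda+\epsilon)N$ nonzero entries. The receiver outputs $\widehat\xv$ if $\|\widehat\xv\|\le3\sqrt N$, and zero otherwise. Let $\Pm_{\mathcal T}$ be the projection onto the range of $\Sm_{\mathcal T}$. The following three events have probability tending to one.

(a) We have $\big||\Ac|-\lambda N\big|\le\epsilon N$, $\|\xv\|\le2\sqrt N$ and $\|\zv\|^2\le2\sigma^2N$. At most $\epsilon N/2$ active entries satisfy $|x_n|^2\le\epsilon/4$. This follows from the law of large numbers.

(b) For some $c>0$ depending only on $\alpha$ and $r$, we have $\|\Sm\wv\|\ge c\|\wv\|$ whenever $\wv$ is a multiple of $\xv$ plus a vector with at most $rN$ nonzero entries. We use a union bound over subspaces, as in \cite{WV}. Write $\Sm=\sqrt{N/L}\,(\mathbf H\mathbf H^\dagger)^{-1/2}\mathbf H$, where $\mathbf H$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. With probability tending to one, $\|\mathbf H\|\le3\sqrt N$. Given $\xv$, the vectors $\wv$ lie in at most $2^N$ subspaces of dimension at most $rN+1$. The unit sphere of each has a $\delta$-net with at most $(3/\delta)^{2rN+2}$ points. A fixed unit vector satisfies $\|\mathbf H\wv\|\le4\delta\sqrt N$ with probability at most $(16e\delta^2N/L)^L$. Since $r<1/\alpha$, the union bound tends to zero for small $\delta$. Then $\|\mathbf H\wv\|\ge\delta\sqrt N\|\wv\|$ on all the subspaces, and we may take $c=\delta/3$.

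(c) For every $\mathcal T\supset\Ac$ with $|\mathcal T\setminus\Ac|\le3\epsilon N$, we have $\|(\Pm_{\mathcal T}-\Pm_\Ac)\zv\|^2\le\epsilon'\sigma^2N$. Here $\epsilon'\doteq2H(3\epsilon)+6\epsilon$, and $H$ is the binary entropy. Indeed, there are at most $e^{NH(3\epsilon)}$ such sets, and for each of them $\E\exp(\|(\Pm_{\mathcal T}-\Pm_\Ac)\zv\|^2/(2\sigma^2))\le2^{3\epsilon N}$.

Suppose (a)--(c) hold. Minimality gives $\|\Sm(\widehat\xv-\xv)\|\le2\|\zv\|$, so $\|\widehat\xv-\xv\|^2\le8\sigma^2N/c^2$. For small $\sigma$, the receiver therefore outputs $\widehat\xv$, and the support of $\widehat\xv$ misses at most $\epsilon N$ active indices. Hence $\mathcal T\doteq\Ac\cup{\rm supp}(\widehat\xv)$ satisfies $|\mathcal T|\le rN$ and $|\mathcal T\setminus\Ac|\le3\epsilon N$.

Let $\xv^\circ$ be the least-squares estimate supported on $\Ac$. Both $\Sm\widehat\xv$ and $\Sm\xv^\circ$ lie in the range of $\Pm_{\mathcal T}$. So minimality also gives
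\[
\|\Pm_{\mathcal T}\yv-\Sm\widehat\xv\|\le\|\Pm_{\mathcal T}\yv-\Sm\xv^\circ\|=\|(\Pm_{\mathcal T}-\Pm_\Ac)\zv\| .
\]
By (b) and (c), $\|\widehat\xv-\xv^\circ\|^2\le4\epsilon'\sigma^2N/c^2$. Event (b) implies $\Sm_\Ac^\dagger\Sm_\Ac\succeq c^2\Id$. Whenever the latter holds,
\[
\E\big[\|\xv^\circ-\xv\|^2\mid\Sm,\Ac\big]=\sigma^2\tr(\Sm_\Ac^\dagger\Sm_\Ac)^{-1}\le(1+\sigma^2/c^2)\tr\big(\Id+\sigma^{-2}\Sm_\Ac^\dagger\Sm_\Ac\big)^{-1}.
\]
The last trace is the total genie-aided error. The complement of (a)--(c) contributes $o(N)$ to the error, because the output has norm at most $3\sqrt N$. The triangle inequality in $L^2$ now gives
\[
\limsup_{L\to\infty}\sqrt{\rho\,m}\le\sqrt{(1+\sigma^2/c^2)\rho\,m^\star}+\frac2c\sqrt{\epsilon'/\lambda}.
\]
Let $\sigma\to0$, use \eqref{highsnr}, and then let $\epsilon\to0$. This proves (ii).

\subsection{Proof of Corollary~\ref{cor2}}
The hypotheses imply $\lambda_u<1$. Put $\nu_u\doteq\rho_um_u$. As $L\to\infty$, the total error divided by $\sigma^2LF$ is $\sum_uk_u\nu_u$.

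For the lower bound, pass to subsequences along which the $\nu_u$ converge, first as $L\to\infty$ and then as $\sigma\to0$. We may assume that the limits are finite. By Theorem~\ref{thm2}(i), they satisfy $\nu_u\ge1$ and $\sum_uk_u\nu_u/(\nu_u-1+\lambda_u)\le1$, that is,
\[
\sum_u\frac{k_u(1-\lambda_u)}{\nu_u-1+\lambda_u}\le1-k .
\]
Let $Z\doteq\sum_uk_u\sqrt{1-\lambda_u}$. The Cauchy--Schwarz inequality gives $\sum_uk_u(\nu_u-1+\lambda_u)\ge Z^2/(1-k)$, which is the lower bound in \eqref{sens}.

For the upper bound, give source $u$ its own fraction
\[
\ell_u\doteq k_u+(1-k)k_u\sqrt{1-\lambda_u}/Z
\]
of the dimensions. These fractions sum to $1$ and satisfy $k_u<\ell_u\le\alpha_u$. Theorem~\ref{thm4}(ii) yields $\nu_u\to(1-\lambda_u)\ell_u/(\ell_u-k_u)$. For these values, $\sum_uk_u\nu_u$ equals \eqref{sens}.

\section{Preliminaries from Matrix Analysis and Concentration}
We list the published facts used above. The geometric mean of $\Am,\Cm\succ0$ is $\Am\#\Cm\doteq\Am^{1/2}(\Am^{-1/2}\Cm\Am^{-1/2})^{1/2}\Am^{1/2}$.

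\begin{lemma}[\cite{BJL}, {\cite[Ch.~4]{Bhatia}}]\label{lem:fid}
The geometric mean is nondecreasing in each argument for the semidefinite order. For $\Zm,\Cm\succ0$,
\begin{equation}\label{var}
2\Phi(\Zm,\Cm)=\min_{\Xm\succ0}\big\{\tr(\Xm\Zm)+\tr(\Xm^{-1}\Cm)\big\},
\end{equation}
and the minimum is attained at $\Xm=\Zm^{-1}\#\Cm$. Since $\Phi$ is smooth, it follows that $\nabla_\Zm\Phi(\Zm,\Cm)=\frac12\,\Zm^{-1}\#\Cm$.
\end{lemma}

\begin{lemma}[{\cite[Sec.~8]{HMPB}}]\label{lem:opc}
Every continuous operator convex function on $[0,\infty)$ has the form
\[
f(t)=f(0)+bt+ct^2+\int_{(0,\infty)}\Big(\frac t{1+z}-\frac t{t+z}\Big)\,{\rm d}\nu(z),
\]
where $b\in\mathbb R$, $c\ge0$, and $\nu$ is a positive measure with $\int(1+z)^{-2}{\rm d}\nu(z)<\infty$.
\end{lemma}

\begin{lemma}[{\cite[Ch.~5]{Meckes}}]\label{lem:conc}
Let $\mathbf O_1,\dots,\mathbf O_U$ be independent Haar unitary matrices of sizes at least $L$. If $f$ is $K$-Lipschitz for the distance $(\sum_u\|\mathbf O_u-\mathbf O_u'\|_{\rm F}^2)^{1/2}$, then ${\rm Var}f(\mathbf O_1,\dots,\mathbf O_U)\le CK^2/L$ with an absolute constant $C$.
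\end{lemma}

\end{document}
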